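\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[cm]{fullpage}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Asymptotic approximation to the optimal order for compressible Navier-Stokes systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the long time expansion of small, localized solutions can be carried for the compressible Navier-Stokes equations in $\R^3$ and for the modified system of Goh, Wayne and Welter. Relative to the solution, the known errors are $t^{-3/4}\log t$ for the first system and $t^{-1/2}$ for the second. For both we construct finite expansions with relative error $t^{-\gamma/2}$ for every $\gamma<3$, and for the modified system we obtain this accuracy in every $L^p$, $1\le p\le\infty$. The range of $\gamma$ is optimal. For generic data the expansion contains infinitely many nonzero diffusion waves, of orders $3(1-2^{-j})$, and no finite sum of self-similar terms reaches $\gamma=3$, however many moments the data have.
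\end{abstract}

\maketitle

\section{Introduction}

A viscous barotropic fluid filling $\R^3$, with density $1+\rho$ and momentum $m$, is governed by
\begin{equation}\label{CNS}
\begin{split}
\partial_t\rho+\nabla\cdot m&=0,\\
\partial_t m+\nabla\cdot\Big(\frac{m\otimes m}{1+\rho}\Big)+\nabla P(1+\rho)&=\epsilon\Delta\Big(\frac{m}{1+\rho}\Big)+\eta\nabla\nabla\cdot\Big(\frac{m}{1+\rho}\Big).
\end{split}
\end{equation}
Here $\epsilon>0$, $\eta\ge\epsilon/3$, and $P$ is smooth with $P'(1)>0$. By rescaling $t$ and $m$ we take the sound speed to be one, so that $P'(1)=1$. We ask how accurately a small perturbation $U=(\rho,m)$ of the rest state can be described as $t\to\infty$. An approximation will be said to have \emph{order $\gamma$} if its error decays faster than the solution by the factor $t^{-\gamma/2}$.

Small smooth solutions are global by the work of Matsumura and Nishida \cite{MN}. Hoff and Zumbrun \cite{HZ1} compared them with a linear system with artificial viscosity, whose Green's matrix $\tilde G$ consists of diffusion waves. They obtained an approximation of order one,
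\[ \|U(t)-\tilde G(t)*U_0\|_{L^p}\le Ct^{-\frac32(1-\frac1p)-\frac12},\qquad p\ge2. \]
Pointwise estimates followed in \cite{HZ2,LW}. Kagei and Okita \cite{KO} added to the linear evolution a correction involving the space-time integral of the nonlinear flux. This reduces the error to $Ct^{-\frac32(1-\frac1p)-\frac34}\log t$, which is order $\frac32$ up to a logarithm. We know of no higher order result for \eqref{CNS} in three dimensions.

For incompressible fluids, further moments of the data yield further terms of the expansion; see Fujigaki and Miyakawa \cite{FM} and Gallay and Wayne \cite{GW}. With the goal of carrying this over to compressible flow, Goh, Wayne and Welter \cite{GWW} studied the modified system
\begin{equation}\label{mcNS}
\begin{split}
\partial_t\rho+\nabla\cdot m&=\nu\Delta\rho,\\
\partial_t m+\nabla\cdot(m\otimes m)+\nabla\rho&=\epsilon\Delta m+(\nu-\epsilon)\nabla\nabla\cdot m,
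\end{split}
\end{equation}
where $\nu=\frac12(\epsilon+\eta)$; for this system only $\epsilon,\nu>0$ is needed. They use the variables $u=(\rho,a,\omega)$, with $a=\nabla\cdot m$ and $\omega=\nabla\times m$, and data for which
\[ E_n=\sup_{1\le p\le3/2}\big(\|\rho_0\|_{W^{1,p}(n)}+\|a_0\|_{L^p(n)}+\|\omega_0\|_{L^p(n)}\big) \]
is small, where $(n)$ indicates the weight $(1+|x|)^n$. For $1\le n\le2$ their decay rates as $t\to\infty$ amount to the boundedness of
\[ [u]_{p,t}=t^{2-\frac5{2p}}\|\rho\|_{L^p}+t^{\frac52-\frac5{2p}}\|a\|_{L^p}+t^{2-\frac3{2p}}\|\omega\|_{L^p},\qquad 1\le p\le\infty, \]
and their main theorem provides an approximation of order one: $[u-u_{app}]_{p,t}\le Ct^{-1/2}$. They leave \eqref{CNS} for future work.

It is natural to hope for expansions of every order when the data have enough moments. We show that, for both systems, every order below three can be reached and order three cannot. The orders that occur belong to the set
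\[ \cK=\cK_1\cup\cK_2,\qquad \cK_1=\{\kappa_j=3-3\cdot2^{-j}\}_{j\ge0}=\{0,\tfrac32,\tfrac94,\tfrac{21}8,\dots\},\qquad \cK_2=\{3-2^{1-j}\}_{j\ge0}=\{1,2,\tfrac52,\tfrac{11}4,\dots\}. \]
The remaining notation in our main theorem is explained just after it.

\begin{Theorem}\label{t:main}
Let $n\ge1$ and $\gamma_n=\min(3,1+\frac n2)$. Suppose that $E_n<\infty$, $\nabla\cdot\omega_0=0$, and $\int a_0=0$, $\int\omega_0=0$. Suppose also that
\[ \|\nabla\rho_0\|_{L^{3/2}}+\|a_0\|_{L^{3/2}}+\|\omega_0\|_{L^{3/2}}\le\delta_0\ \text{ for \eqref{mcNS}},\qquad \|U_0\|_{H^6}\le\delta_0\ \text{ for \eqref{CNS}}, \]
where $\delta_0>0$ is small and independent of $n$. Then there is a unique global solution, and the following hold for $t\ge4$.

\textbf{(a)} Consider \eqref{mcNS}, and let $\gamma=\frac32$ or $\frac32<\gamma<\gamma_n$. There is a function $u_{app}$ such that, for all $1\le p\le\infty$ and all $\alpha$,
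\[ [\partial_x^\alpha u(t)]_{p,t}\le Ct^{-\frac{|\alpha|}2},\qquad [\partial_x^\alpha(u(t)-u_{app}(t))]_{p,t}\le Ct^{-\frac{\gamma+|\alpha|}2}. \]
It is the linear evolution plus an explicit function of finitely many constants, see \eqref{uapp}. If $\gamma\le n-1$, the linear evolution may be replaced by its Hermite expansion.

\textbf{(b)} For both systems there are profiles $W_\kappa$ of degree $\kappa\in\cK\cap(0,\gamma_n)$ such that, for all $\gamma<\gamma_n$ and $2\le p\le\infty$,
\[ \Big\|U(t)-S(t)\Big(\hat U_0+\sum_{0<\kappa<\gamma}W_\kappa\Big)-\Theta(t)\Big\|_{L^p}\le Ct^{-\frac32(1-\frac1p)-\frac\gamma2}. \]
All the $W_\kappa$ are determined by finitely many constants. If $\gamma\le n-1$, then $\hat U_0$ may be replaced by the sum of the profiles $V_j^0$, $j<\gamma$, in \eqref{data}.

\textbf{(c)} Let $n\ge4$, and for \eqref{CNS} let $P''(1)\ge0$. There is a set $\mathcal N\subset\R^7$ of measure zero, containing no point $(M,0,0)$ with $M\ne0$, with the following property. If $(M,X,Y)\notin\mathcal N$, then $W_{\kappa_j}\neq0$ for every $j\ge1$, and for every elementary sum $Z$ there are $\gamma<3$ and $c>0$ such that
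\[ \|\rho(t)-Z(t)\|_{L^2}\ge ct^{-\frac34-\frac\gamma2}\qquad\text{for all large }t. \]
The same is true when $Z$ is the density of one of the functions $u_{app}$ in \textup{(a)}.
\end{Theorem}

Throughout, $\hat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, $r=|\xi|$, $\theta=\xi/r$ and $\mathbb P=I-\theta\otimes\theta$. Constants may depend on the data and on the exponents, but not on $t$. A \emph{profile of degree $\kappa$} is a function $V(\xi)=r^\kappa V(\theta)\in\mathbb C^4$ which is smooth on the sphere and satisfies $V(-\xi)=\overline{V(\xi)}$. We write $S(t)V$ for the low frequency part of the linear evolution whose initial Fourier transform is $V$, see \eqref{S}. The leading profile is
\begin{equation}\label{V0}
V_0=\big(M,\ (\theta\cdot X)\theta+\mathbb PY\big),\qquad M=\int\rho_0,\quad X=-\int x\,a_0,\quad Y=\frac12\int x\times\omega_0 .
\end{equation}
The function $\Theta$ is a self-similar term of order two which depends only on $Y$; it is given in \eqref{Theta}. An \emph{elementary sum} is a function $Z$ for which $\hat Z$ is a finite sum
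\begin{equation}\label{elem}
\hat Z(t,\xi)=\sum_j t^{-\beta_j/2}(\log t)^{k_j}e^{-i\sigma_jrt}\,\Phi_j(\sqrt t\,\xi),\qquad \beta_j\in\R,\quad k_j\in\mathbb Z_{\ge0},\quad\sigma_j\in\{0,\pm1\},\quad\Phi_j\in L^2.
\end{equation}
This class covers heat and heat-wave profiles of all orders, their fractional derivatives, and logarithmic corrections.

Part (a) raises the order in \cite{GWW} from $1$ to $\frac32$ when $n=1$, to any $\gamma<2$ when $n=2$, and to any $\gamma<3$ when $n\ge4$. Smallness is required only in an unweighted critical norm. Part (b) is the corresponding result for \eqref{CNS}. For our data with $n>1$ it removes the logarithm in \cite{KO}, and by (c) the exponent $\frac34$ found there is generically attained by the next term. As in \cite{KO}, some of the constants are space-time moments of the flux and are not just moments of the data. We do not claim that $\gamma_n$ is optimal for $n<4$. Nor do we treat $n<1$, weighted norms of the error, $p<2$ for \eqref{CNS}, or the summation of the infinite series.

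The exponents arise as follows. A term of order $\kappa$, multiplied by the leading term, gives a flux of size $s^{-(3+\kappa)/2}$ in $L^1$ at time $s$. The solution at time $t$ has wavelength $\sqrt t$, and a sound wave crosses this distance in time $s\sim\sqrt t$. The flux at these times creates a new wave of order $(3+\kappa)/2$. The orbits of $0$ and $1$ under this map are $\cK_1$ and $\cK_2$, and its fixed point is $3$.

Such cascades have been seen before in two settings. In one dimension, van Baalen, Popovi\'c and Wayne \cite{vBPW} and Koike \cite{Koike} constructed infinite hierarchies of diffusion waves with accumulating exponents, and Li, Wang, Song and Xu \cite{LWSX} estimated the remainder after the whole hierarchy is summed. In statistical physics, formal mode coupling theory predicts terms $|\xi|^{3-2^{-j}}$ in the dispersion relations of a fluid at thermal equilibrium; see Ernst and Dorfman \cite{ED} and Pomeau and R\'esibois \cite{PR}. The integrals in Appendix \ref{app:inter} are deterministic analogues of their mode coupling integrals. The idea of inserting explicit profiles into one Picard iteration is that of the Hermite-Picard profiles of \cite{GWW}.

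Section \ref{s:prelim} collects the linear estimates and a moment expansion for Duhamel integrals. Section \ref{s:exist} establishes existence, decay, and localization outside a cone. Section \ref{s:asymp} proves Theorem \ref{t:main}. The interaction of two diffusion waves is computed in the appendices.

\subsection{Mild formulation}

Both systems can be written as
\begin{equation}\label{mild}
\hat U(t)=e^{tL(\xi)}\hat U_0+\int_0^te^{(t-s)L(\xi)}\cB(\xi)\widehat{\cF(U)}(s)\,ds,\qquad \cB(\xi)(F,G)=\big(0,\ iF\xi-\epsilon r^2G-\eta(\xi\cdot G)\xi\big).
\end{equation}
Here $L(\xi)$ is the polynomial symbol of the linear part. The flux is $\cF(U)=(-m\otimes m,0)$ for \eqref{mcNS}, and
\[ \cF(U)=\Big(-\frac{m\otimes m}{1+\rho}-\big(P(1+\rho)-P(1)-\rho\big)I,\ -\frac{\rho m}{1+\rho}\Big) \]
for \eqref{CNS}. Let $Q$ be the real symmetric bilinear map with $\cF(U)=Q(U,U)+O(|U|^3)$, extended to be complex bilinear. The first component of $Q(U,U)$ is $-m\otimes m-\varpi\rho^2I$, where $\varpi=0$ for \eqref{mcNS} and $\varpi=P''(1)/2$ for \eqref{CNS}. We denote by $\cB_1(\xi)(F,G)=(0,iF\xi)$ the linear part of $\cB$.

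Put $\nu'=0$ for \eqref{mcNS} and $\nu'=\nu$ for \eqref{CNS}. For small $r$ we have $L=\sum_{\sigma\in\{0,\pm1\}}\lambda_\sigma\sP_\sigma$, with
\[ \lambda_\sigma(r)=-i\sigma g(r)-\nu_\sigma r^2,\qquad g(r)=r\sqrt{1-\nu'^2r^2},\qquad \nu_\pm=\nu,\quad\nu_0=\epsilon. \]
The projection $\sP_0$ is $(\rho,m)\mapsto(0,\mathbb Pm)$. The other two vanish on its range, and in the variables $(\rho,\theta\cdot m)$ they are
\[ \sP_\pm=\frac12\bigg(I\pm\frac1{\sqrt{1-\nu'^2r^2}}\begin{pmatrix}i\nu'r&1\\1&-i\nu'r\end{pmatrix}\bigg). \]
Thus $\sP_\sigma$ is smooth in $(r,\theta)$ up to $r=0$, and
\begin{equation}\label{proj}
\sP_{-\sigma}(-\xi)=\overline{\sP_\sigma(\xi)},\qquad \sP_\sigma=\sP_\sigma^0(\theta)+ir\sP^1_\sigma(\theta)+O(r^2)\quad\text{with }\sP_\sigma^0,\ \sP_\sigma^1\text{ real}.
\end{equation}
Let $\chi$ be a smooth radial cutoff, equal to one near $0$ and supported in $r\le r_0$. The small number $r_0$ is fixed in Appendix \ref{app:inter}. We define
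\begin{equation}\label{S}
\widehat{S(t)V}=\chi e^{tL}V,\qquad \cD[E](t)=\int_0^tS(t-s)\big(\cB\hat E(s)\big)\,ds,
\end{equation}
so that $\chi(D)U=S(t)\hat U_0+\cD[\cF(U)]$. On the support of $\chi$ we have $|e^{tL}|\lesssim e^{-cr^2t}$ and $|L|+|\cB|\lesssim r$.

For \eqref{mcNS} we also use the formulation in physical space. Let $K_\nu$ be the heat kernel, and let $w(t)$ be the wave kernel with symbol $\sin(rt)/r$. Then
\begin{equation}\label{phys}
\begin{gathered}
u(t)=u_L(t)+\int_0^t\cG(t-s)*\cF(U(s))\,ds,\\
u_L=\big(w_t*K_\nu*\rho_0-w*K_\nu*a_0,\ \ -\Delta w*K_\nu*\rho_0+w_t*K_\nu*a_0,\ \ K_\epsilon*\omega_0\big),\\
\cG*(F,0)=\big(-w*K_\nu*\nabla\cdot\nabla\cdot F,\ \ w_t*K_\nu*\nabla\cdot\nabla\cdot F,\ \ K_\epsilon*\nabla\times\nabla\cdot F\big).
\end{gathered}
\end{equation}
By the Hermite expansion $u_H$ we mean the linear evolution of $\sum_{|\alpha|<n}\frac{(-1)^{|\alpha|}}{\alpha!}(\int y^\alpha u_0)\,\partial^\alpha\delta$. This is the expansion of \cite{GWW}, started from a point mass instead of a Gaussian.

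\section{Preliminary analysis}\label{s:prelim}

\subsection{The initial data}

The momentum is recovered from $\hat m_0=r^{-2}(-i\xi\hat a_0+i\xi\times\hat\omega_0)$. We write $\la x\ra=1+|x|$.

\begin{Lemma}\label{l:data}
Let $u_0$ be as in Theorem \ref{t:main}.

\textbf{(a)} $\la x\ra^{b/2}U_0\in L^2$ whenever $2\le b<3$ and $b\le2n$.

\textbf{(b)} $\hat U_0$ is bounded, and there are profiles $V^0_j$ of degree $j$ such that
\begin{equation}\label{data}
\hat U_0=\sum_{0\le j<n-1}V_j^0+O(r^{n-1}),\qquad r\le1.
\end{equation}
Here $V_0^0=V_0$ is real and $V_1^0$ is purely imaginary.
\end{Lemma}

\begin{proof}
For $\rho_0$, part (a) follows from $W^{1,6/5}\subset L^2$. For $m_0$ we use the weighted Biot-Savart estimate \cite[Proposition 2.1(c)]{GWW} with exponents $\frac65$ and $2$. It states that for $1\le n'<\frac32$ and $a_0,\omega_0$ of zero mass,
\[ \|m_0\|_{L^2(n')}\lesssim\|a_0\|_{L^{6/5}(n')}+\|\omega_0\|_{L^{6/5}(n')}. \]
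For (b), expand $\hat\rho_0,\hat a_0,\hat\omega_0$ at the origin with remainder $O(r^n)$. The Taylor terms of degree $j$ are $i^j$ times real polynomials. Those of degree zero vanish for $a_0$ and $\omega_0$. Those of degree one are $i\xi\cdot X$ and $i\xi\times Y$, because $\int x_k\omega_{0,l}$ is antisymmetric in $(k,l)$ when $\nabla\cdot\omega_0=0$.
\end{proof}

Apart from the smallness assumption, the proofs of Theorem \ref{t:main}(b),(c) use only this lemma. They therefore also apply to data with $\la x\ra^{n-1}U_0\in L^1$ and $\la x\ra^{3/2}U_0\in L^2$, for which $X=Y=\int m_0$.

\subsection{Heat-wave estimates}

In this subsection we consider \eqref{mcNS}.

\begin{Lemma}\label{l:heatwave}
Let $t\ge4$ and $1\le p\le\infty$.

\textbf{(a)} We have $[\partial_x^\alpha u_L]_{p,t}\lesssim t^{-|\alpha|/2}$ and $[\partial_x^\alpha(u_L-u_H)]_{p,t}\lesssim t^{-(n-1+|\alpha|)/2}$. For $\frac t2\le\tau\le t$ and any space-time derivative, $[\partial^\alpha_{\tau,x}\cG(\tau)]_{p,t}\lesssim t^{-(1+|\alpha|)/2}$.

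\textbf{(b)} If $\|\nabla^jE(s)\|_{L^1}\le t^{-\gamma-j/2}$ for $2\le j\le6$ and $\frac t2\le s\le t$, then
\[ \Big[\int_{t/2}^t\cG(t-s)*E(s)\,ds\Big]_{p,t}\lesssim t^{\frac12-\gamma}\log t. \]
\end{Lemma}

\begin{proof}
(a) The formula
\[ w(t)*K_\nu(\tau)=\frac{\nu\tau}{(4\pi\nu\tau)^{3/2}|x|}\Big(e^{-\frac{(|x|-t)^2}{4\nu\tau}}-e^{-\frac{(|x|+t)^2}{4\nu\tau}}\Big) \]
and its $t$-derivative give the known bounds \cite{HZ2,GWW}
\[ \|w(t)*K_\nu(t/2)\|_{L^p}\lesssim t^{-\frac32+\frac5{2p}},\qquad \|w_t(t)*K_\nu(t/2)\|_{L^p}\lesssim t^{-2+\frac5{2p}}. \]
Each spatial derivative, placed on the remaining factor $K_\nu(t/2)$, gains $t^{-1/2}$. So does each time derivative, since $w_{tt}=\Delta w$ and $\partial_tK_\nu=\nu\Delta K_\nu$. Together with the usual bounds on $K_\epsilon$, this proves the estimate of $\cG$.

It also shows that the kernels acting on $u_0$ have norm $[\,\cdot\,]_{p,t}$ at most $Ct^{1/2}$, and that the one acting on $\rho_0$ has bounded norm. Expand the translate of a kernel by $y$ in powers $y^\alpha$, $|\alpha|<n$. The remainder has norm at most $Ct^{1/2}(|y|/\sqrt t)^n$, which proves the estimate of $u_L-u_H$. The estimate of $u_L$ is the case $n=1$.

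(b) Convolution with a heat kernel increases no $L^p$ norm, so it may be ignored. Let $f=\nabla^2E(s)$, $\tau=t-s$ and $N=t^{-\gamma-1}$. By Kirchhoff's formula, $w(\tau)*f$ is $\tau$ times a spherical mean of $f$, and $|w_t*f|\le\tau^{-1}w*|f|+w*|\nabla f|$. The integral of $|f|$ over any sphere is at most $\|\nabla f\|_{L^1}$, and $\|f\|_{L^\infty}\lesssim\|\nabla^3f\|_{L^1}$. Hence, for $j=0,1$,
\[ \|w(\tau)*|\nabla^jf|\|_{L^1}\lesssim Nt^{-\frac j2}\tau,\qquad \|w(\tau)*|\nabla^jf|\|_{L^\infty}\lesssim Nt^{-\frac j2}\min\big(\tau t^{-\frac32},\tau^{-1}t^{-\frac12}\big). \]
Integrate over $0<\tau<t/2$. The three components are bounded by $N$ times $t^2$, $t^{3/2}$, $t$ in $L^1$, and by $N$ times $t^{-1/2}\log t$, $t^{-1}\log t$, $t^{-1/2}$ in $L^\infty$. This is the claim for $p=1,\infty$, and interpolation gives the other $p$.
\end{proof}

\subsection{Profiles and their orders}

We write $f=\cO(\gamma)$ if
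\[ \|\hat f(t)\|_{L^2}\lesssim t^{-\frac34-\frac\gamma2}\quad\text{and}\quad\|\hat f(t)\|_{L^1}\lesssim t^{-\frac32-\frac\gamma2}\qquad(t\ge4), \]
and $f=\cO(3^-)$ if this holds for every $\gamma<3$. The bound $f=\cO(\gamma)$ implies $\|f\|_{L^p}\lesssim t^{-\frac32(1-\frac1p)-\frac\gamma2}$ for $2\le p\le\infty$. Clearly $S(t)V=\cO(\kappa)$ if $|V|\lesssim r^\kappa$.

We shall use two facts about $\cK$, both evident from its definition:
\begin{equation}\label{Kfacts}
\begin{gathered}
\text{a sum of two or more nonzero elements of $\cK$ is either at least $3$ or lies in $\{2,\tfrac52\}\subset\cK_2$;}\\
\text{the map $\kappa\mapsto(3+\kappa)/2$ sends each of $\cK_1$, $\cK_2$ into itself.}
\end{gathered}
\end{equation}

\begin{Lemma}\label{l:unique}
\textbf{(a)} Suppose that in \eqref{elem} the triples $(\beta_j,k_j,\sigma_j)$ are distinct and each $\Phi_j\ne0$. Then $\|Z(t)\|_{L^2}\ge ct^{-\frac34-\frac12\min\beta_j}$ for large $t$.

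\textbf{(b)} If $V$ is a profile of degree $\kappa\in[0,3)$, then $S(t)V$ equals, up to $\cO(3)$, an elementary sum without logarithms whose exponents $\beta_j$ lie in $\{\kappa,\kappa+1,\kappa+2\}$. The terms with exponent $\kappa$ have $\Phi=e^{-\nu_\sigma r^2}\sP^0_\sigma V$, $\sigma\in\{0,\pm1\}$.
\end{Lemma}

\begin{proof}
For (a), rescale $\xi$ by $\sqrt t$. The dominant terms are those with the least $\beta_j$ and, among these, the greatest $k_j$. They have different $\sigma_j$, so their inner products tend to zero by the Riemann-Lebesgue lemma. For (b), set $\xi=t^{-1/2}\xi'$ and expand $\sP_\sigma$ and $e^{-i\sigma(g(r)-r)t}$ in powers of $t^{-1/2}$, using $g(r)-r=O(r^3)$.
\end{proof}

In particular, the profiles in an expansion $S(t)\sum_{\kappa<\gamma}V_\kappa+\cO(\gamma)$ with $\gamma\le3$ are unique. If the function being expanded is real, the symmetry $V_\kappa(-\xi)=\overline{V_\kappa(\xi)}$ is therefore automatic, and we shall not verify it separately.

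We now define $\Theta$. Let $\hat v(t)=e^{-\epsilon r^2t}\mathbb PY$ and $\Xi(\xi)=e^{\epsilon r^2}\widehat{v\otimes v}(1,\xi)$. Put
\begin{equation}\label{Theta}
\hat\Theta(t,\xi)=\bigg(0,\ -ie^{-\epsilon r^2t}\,\mathbb P\Big\{\int_0^ts^{-\frac32}\big(\Xi(\sqrt s\,\xi)-\Xi(0)\big)ds-2t^{-\frac12}\Xi(0)\Big\}\xi\bigg).
\end{equation}
Both $\hat v(1)$ and its gradient lie in $L^2$ with a Gaussian weight. Hence $\widehat{v\otimes v}(1)$ is $C^2$, and it and its first two derivatives have Gaussian decay. It is also even, so $\nabla\Xi(0)=0$. The integral in \eqref{Theta} therefore converges, together with two derivatives in $\xi$. We obtain
\begin{equation}\label{Thetabd}
\hat\Theta(t,\xi)=t^{-1}\hat\Theta(1,\sqrt t\,\xi),\qquad \big(|\hat\Theta|+|\nabla\hat\Theta|+r|\nabla^2\hat\Theta|\big)(1,\xi)\lesssim e^{-cr^2}.
\end{equation}
So $\Theta=\cO(2)$, $\|\nabla^k\Theta\|_{L^2}\lesssim t^{-\frac74-\frac k2}$ for all $k$, and $\||x|^k\Theta\|_{L^2}\lesssim t^{-\frac74+\frac k2}$ for $0\le k\le2$. Moreover, since $\widehat{v\otimes v}(s,\xi)=s^{-3/2}e^{-\epsilon r^2s}\Xi(\sqrt s\,\xi)$,
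\begin{equation}\label{Thetaeq}
\hat\Theta(t)=\Big(0,\ e^{-\epsilon r^2t}\big(2i\mathbb P\Xi(0)\xi+O(r^3)\big)-i\int_1^te^{-\epsilon r^2(t-s)}\mathbb P\,\widehat{v\otimes v}(s)\,\xi\,ds\Big)\qquad(r\le r_0,\ t\ge1).
\end{equation}

\subsection{Moment expansion}

Let $\gamma\in(1,2)\cup(2,3)$ and $k=\lfloor\gamma\rfloor$. A family of finite measures $E(s)$, $s>0$, is a \emph{source of order $\gamma$} if
\[ \Big|\int E(s)\Big|\lesssim\la s\ra^{-\gamma},\qquad\int|y|^j\,|E(s)|\lesssim\la s\ra^{j-\gamma}\quad\text{for }j=k-1,\,k. \]
Its space-time moments $\mathsf M_\alpha=\int_0^\infty\big(\int(s,y)^\alpha E(s)\big)ds$ converge for $|\alpha|<k$.

\begin{Lemma}\label{l:moment}
Let $E$ be a source of order $\gamma$ and let $t\ge4$. Let $\phi$ be a $C^2$ map from $[0,t/2]\times\R^3$ to a Banach space, with $\|\partial_{s,y}^\alpha\phi\|\le t^{-(1+|\alpha|)/2}$ for $|\alpha|\le2$. Then
\[ \Big\|\int_0^{t/2}\!\!\int\phi E\,ds-\sum_{|\alpha|<k}\partial^\alpha\phi(0,0)\mathsf M_\alpha\Big\|\lesssim t^{-\gamma/2}. \]
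\end{Lemma}

\begin{proof}
Let $T\phi$ be the Taylor polynomial of $\phi$ of degree $k-1$ at the origin. For $s\le\sqrt t$,
\[ \Big\|\int(\phi-T\phi)E(s)\Big\|\lesssim t^{-\frac{1+k}2}\la s\ra^{k-\gamma}. \]
This is immediate if $k=1$. If $k=2$, the value of $\phi-T\phi$ at $(s,0)$ is $O(t^{-3/2}s^2)$ and multiplies $\int E(s)$, while the rest is $O(t^{-3/2}(s|y|+|y|^2))$.

For $s\ge\sqrt t$, both $\int\phi E(s)$ (when $s\le t/2$) and $\int T\phi\,E(s)$ are $O(t^{-k/2}s^{k-1-\gamma})$; if $k=2$ we again separate the value at $(s,0)$. Since $k<\gamma<k+1$, the integrals of these bounds over $(0,\sqrt t)$ and $(\sqrt t,\infty)$ respectively are $O(t^{-\gamma/2})$.
\end{proof}

\begin{Corollary}\label{c:moment}
\textbf{(a)} If $E$ is a source of order $\gamma$, the contribution of $s<t/2$ to $\cD[E](t)$ is $S(t)W+\cO(\gamma)$. Here $W$ is a polynomial of degree at most $k$, with $W(0)=0$ and linear part $\cB_1\mathsf M_0$.

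\textbf{(b)} If $\|E(s)\|_{L^2}\lesssim s^{-(3+\gamma)/2}$ for $s\ge2$, the contribution of $s>t/2$ is $\cO(\gamma)$.
\end{Corollary}

\begin{proof}
For (a), apply Lemma \ref{l:moment} to $\chi e^{(t-s)L}\cB e^{-i\xi\cdot y}$, normalized in $L^2_\xi$ and in $L^1_\xi$. Each derivative in $(s,y)$ brings down a polynomial which is $O(r)$, and the terms of degree greater than $k$ are $\cO(\gamma)$. For (b), the $L^2$ and $L^1$ norms of $\chi e^{\tau L}\cB\hat E$ are at most $C\la\tau\ra^{-1/2}\|E\|_{L^2}$ and $C\la\tau\ra^{-5/4}\|E\|_{L^2}$.
\end{proof}

\section{Existence, decay and localization of solutions}\label{s:exist}

For \eqref{CNS} we rely on the following theorem of Guo and Wang \cite{GuoWang}, which we quote with six derivatives. Let $\mathsf v=m/(1+\rho)$ be the velocity. If $(\rho_0,\mathsf v_0)$ is small in $H^6$, there is a unique global solution, and it stays small in $H^6$. If also $(\rho_0,\mathsf v_0)\in\dot H^{-s}$ for some $0\le s<\frac32$, then $\|\nabla^k(\rho,\mathsf v)(t)\|_{L^2}\le C\la t\ra^{-(k+s)/2}$ for $k\le5$.

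\begin{Theorem}\label{t:exist}
Under the hypotheses of Theorem \ref{t:main} there is a unique global solution. It is bounded in $L^2$, and for every $\delta>0$,
\begin{equation}\label{decay}
\|\nabla^kU(t)\|_{L^2}\lesssim t^{-\frac34-\frac k2+\delta},\qquad t\ge1,\quad k\le5.
\end{equation}
For \eqref{mcNS} this holds with $\delta=0$ and for all $k$. Furthermore there is a constant $c_1$ such that, for $b$ as in Lemma \ref{l:data},
\begin{equation}\label{ext}
\sup_{t\ge0}\int_{|x|\ge2c_1t}\la x\ra^b|U|^2\,dx<\infty.
\end{equation}
If $V$ is a profile of nonnegative degree, then $S(t)V$ satisfies \eqref{ext} for every $b<3$.
\end{Theorem}

\begin{proof}
\emph{Decay for \eqref{CNS}.} The function $\hat U_0$ is bounded and square integrable, and $\mathsf v_0-m_0\in L^1\cap L^2$. So the theorem of Guo and Wang applies with every $s<\frac32$. The product estimate for $m=\mathsf v+\rho\mathsf v$ then gives \eqref{decay}.

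\emph{Decay for \eqref{mcNS}.} The Sobolev and Calder\'on-Zygmund inequalities give $\|U_0\|_{\dot H^{1/2}}\lesssim\|\nabla U_0\|_{L^{3/2}}\lesssim\delta_0$. Let $\nu_*=\min(\nu,\epsilon)$. We have $|e^{tL}|\le e^{-\nu_*r^2t}$ for all $\xi$, and the nonlinearity is the divergence of a quadratic term. These are the only facts used in the Fujita-Kato theorem \cite[Chapter 5]{BCD}. It yields a unique solution in $C([0,\infty);H^{1/2})\cap L^2_{loc}([0,\infty);H^{3/2})$, which is smooth for $t>0$ and stays small in $\dot H^{1/2}$. When $E_n$ is small this is the solution of \cite{GWW}: for both, $\sup_t t^{1/4}\|\nabla m\|_{L^2}$ is small, and the Duhamel map is a contraction in that norm.

Put $y_s=\|U\|^2_{\dot H^s}$. For $s\ge0$ the product rule gives $\|m\otimes m\|_{\dot H^s}\le C_s\|m\|_{\dot H^{1/2}}\|m\|_{\dot H^{s+1}}$, and hence
\[ y_s'+\big(2\nu_*-2C_s\,y_{1/2}^{1/2}\big)\,y_{s+1}\le0. \]
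For $\delta_0$ small, $y_0$ and $y_{1/2}$ decrease and $y_1$ is integrable. Since $y_{1/2}^2\le y_0y_1$, it follows that $y_{1/2}\to0$. So for each $k$ we have $y_k'+\nu_*y_{k+1}\le0$ for all large $t$. Schonbek's Fourier splitting \cite{Schonbek} gives, for any $N>0$ and large $t$,
\[ (t^Ny_k)'\lesssim t^{N-1}\int_{\nu_*r^2t\le N}r^{2k}|\hat U|^2d\xi,\qquad\text{while}\qquad|\hat U(t,\xi)|\lesssim1+r\int_0^ty_0\,ds. \]
Take $N$ large. If $y_0\lesssim\la t\ra^{-d}$ with $0\le d<1$, we get $y_0\lesssim t^{-3/2}+t^{-1/2-2d}$. Using this with $d=0$ and then $d=\frac12$ gives $y_0\lesssim t^{-3/2}$. Then $\hat U$ is bounded for $r\le1$, and $y_k\lesssim t^{-3/2-k}$ follows.

\emph{Localization.} Let $\psi=\min\{N,(1+(|x|-c_1t)_+)^{b/2}\}$, so that $\psi_t=-c_1|\nabla\psi|$ and $|\nabla\psi|\le2\psi$. The viscous terms are given by a symmetric bilinear form $\mathcal A$ in the gradients, and
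\[ \mathcal A\big(\nabla f,\nabla(\psi^2f)\big)=\mathcal A\big(\nabla(\psi f),\nabla(\psi f)\big)-\mathcal A(f\otimes\nabla\psi,f\otimes\nabla\psi). \]
Testing the linear part of either system with $\psi^2U$ therefore gives
\[ \frac12\frac d{dt}\|\psi U\|_{L^2}^2+\nu_*\|\nabla(\psi m)\|^2_{L^2}\le(C-c_1)\int\psi|\nabla\psi||U|^2, \]
with $C$ independent of $N$, $b$ and $c_1$. For \eqref{mcNS} the nonlinearity adds at most
\[ \|m\|_{L^3}\|\psi m\|_{L^6}\big(\|\nabla(\psi m)\|_{L^2}+\|m\otimes\nabla\psi\|_{L^2}\big), \]
which is absorbed because $\|m\|_{L^3}\lesssim\delta_0$. For \eqref{CNS} we use instead the relative energy
\[ \mathsf e=\tfrac12(1+\rho)|\mathsf v|^2+(1+\rho)\int_1^{1+\rho}\frac{P(z)-P(1)}{z^2}\,dz\simeq|U|^2. \]
It satisfies $\partial_t\mathsf e+\nabla\cdot\big((\mathsf e+P-P(1))\mathsf v\big)=\mathsf v\cdot(\epsilon\Delta\mathsf v+\eta\nabla\nabla\cdot\mathsf v)$, and the flux is $O(\mathsf e)$. The same computation gives $\frac d{dt}\int\psi^2\mathsf e\le(C-2c_1)\int\psi|\nabla\psi|\mathsf e$.

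In all cases, if $c_1$ is large then $\|\psi U(t)\|_{L^2}\lesssim\|\la x\ra^{b/2}U_0\|_{L^2}$. Letting $N\to\infty$ proves \eqref{ext}. Finally, $S(t)V$ solves the linear system with smooth data which are $O(\la x\ra^{-3})$, so the linear estimate applies with any $b<3$.
\end{proof}

\section{Asymptotic approximations to the two systems}\label{s:asymp}

\subsection{Temporal behavior of the Hermite-Picard profiles}

The key point is that one Picard iteration turns a finite expansion into another finite expansion, up to $\cO(3^-)$.

\begin{Proposition}\label{p:picard}
Let $V=\sum V_\kappa$ be a finite sum of profiles with degrees in $\cK$, where $V_0$ is given by \eqref{V0} and $V_1$ is purely imaginary. Put $A(t)=S(t)V+\Theta(t)$ for $t\ge1$, and $A(t)=0$ for $t<1$. Then
\begin{equation}\label{picard}
\cD[Q(A,A)]=\Theta+S(t)W+\cO(3^-),
\end{equation}
where $W=\sum W_\kappa$ is a finite sum of profiles with degrees in $\cK\setminus\{0\}$. For $\kappa\ne1,2$, the profile $W_\kappa$ is given by explicit integrals of the $V_{\kappa'}$ with $\kappa'\le2\kappa-3$. In particular, for $\gamma=\kappa_{j+1}$,
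\begin{equation}\label{rec}
W_\gamma(\xi)=\frac{\iota_j\,r^\gamma}{16\pi^2\sin\pi\gamma}\sum_{\sigma,\sigma_1}(2\nu_{\sigma_1})^{-\gamma}\,\sP^0_\sigma(\theta)\cB_1(\theta)\int_{S^2}\big(i(\sigma_1\theta\cdot\Omega-\sigma)\big)^{\gamma-1}Q\big(\sP^0_{\sigma_1}V_0,\re\sP^0_{\sigma_1}V_{\kappa_j}\big)(\Omega)\,d\Omega .
\end{equation}
Here $\iota_0=1$, $\iota_j=2$ for $j\ge1$, and the power is the principal one.
\end{Proposition}

Most of the work lies in the following lemma, which is proved in Appendix \ref{app:inter}.

\begin{Lemma}\label{l:inter}
The conclusions of Proposition \ref{p:picard} hold with $A(t)$ replaced by $S(t)V$ for all $t\ge0$.
\end{Lemma}

\begin{proof}[Proof of Proposition \ref{p:picard}]
The function $1_{s<1}Q(S(s)V,S(s)V)$ is a source of every order, because $\chi e^{sL}V\in H^1$. By Corollary \ref{c:moment} it contributes only profiles of degrees $1$ and $2$. It remains to treat
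\[ E(s)=1_{s\ge1}\,Q\big(2S(s)V+\Theta(s),\Theta(s)\big). \]
By \eqref{Thetabd} and the Cauchy-Schwarz inequality,
\[ \int|y||E|\lesssim s^{-2},\qquad\int|y|^2|E|\lesssim s^{-3/2},\qquad\|E\|_{L^2}\lesssim s^{-13/4}. \]
We claim that $\int E(s)\,dy=\mathsf Cs^{-5/2}+O(s^{-3})$, with $\mathsf C$ depending only on $V_0$. The terms involving $V-V_0$ or two factors $\Theta$ are $O(s^{-3})$ in $L^1$. The remaining term is
\[ 2(2\pi)^{-3}\sum_\sigma\int\chi e^{\lambda_\sigma s}Q\big(\sP_\sigma V_0(\xi),\hat\Theta(s,-\xi)\big)\,d\xi. \]
For $\sigma=0$, scaling gives $\mathsf Cs^{-5/2}$ up to an exponentially small error. For $\sigma=\pm1$ we have $|\lambda_\sigma'|\ge\frac12$. One integration by parts in $r$ bounds the integral by $Cs^{-1}\int_0^\infty e^{-\nu r^2s}(s^{-1}r+s^{-1/2}r^2)\,dr\lesssim s^{-3}$. This proves the claim.

Thus $E-1_{s\ge1}\mathsf Cs^{-5/2}\delta$ is a source of every order $\gamma\in(2,3)$. We apply Corollary \ref{c:moment}(a) to it, and Corollary \ref{c:moment}(b) to $E$. There remains the contribution of the point mass for $1<s<t/2$. Since $|e^{-\lambda_\sigma s}-e^{i\sigma rs}|\lesssim r^2se^{\nu_\sigma r^2s}$, the series for the incomplete gamma function gives
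\[ \int_1^{t/2}e^{\lambda_\sigma(t-s)}s^{-\frac52}ds=e^{\lambda_\sigma t}\Big(\tfrac23+2i\sigma r+\Gamma(-\tfrac32)(-i\sigma r)^{\frac32}\Big)+O\big((r^2+t^{-\frac32})e^{-cr^2t}\big). \]
Multiplying by $\chi\sP_\sigma\cB\mathsf C$ and expanding $\sP_\sigma\cB$ in $r$, we obtain profiles of degrees $1,2,\frac52$ and an error $\cO(3)$. None of these degrees is in $\cK_1$, so \eqref{rec} is unaffected.
\end{proof}

\subsection{Temporal behavior of the remainder}

The next theorem contains Theorem \ref{t:main}(b). We put $V_\kappa=V^0_\kappa+W_\kappa$ for $\kappa<\min(3,n-1)$, with the conventions $W_0=0$ and $V^0_\kappa=0$ for $\kappa\notin\mathbb Z$.

\begin{Theorem}\label{t:expansion}
There are profiles $W_\kappa$, $\kappa\in\cK\cap(0,\gamma_n)$, such that for every $\gamma<\gamma_n$,
\begin{equation}\label{Pgamma}
U=S(t)\Big(\hat U_0+\sum_{0<\kappa<\gamma}W_\kappa\Big)+\Theta+\cO(\gamma).
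\end{equation}
Here $W_1=\cB_1\int_0^\infty\!\int\cF(U)\,dy\,ds$, and $W_2$ is a quadratic polynomial plus a profile determined by $V_0$ and $V_1$. Every other $W_\kappa$ is given by Proposition \ref{p:picard}, and so is determined recursively by $V_0,V_1,V_2$.
\end{Theorem}

\begin{proof}
By \eqref{decay} with $k=5$, the $L^1$ and $L^2$ norms of $(1-\chi)\hat U$ are $O(t^{-3})$. Hence
\begin{equation}\label{low}
U=S(t)\hat U_0+\cD[\cF(U)]+\cO(3).
\end{equation}
Also $\|U\|_{L^\infty}\lesssim t^{-3/2+\delta}$ for $t\ge1$.

Suppose that $|E|\lesssim|U|^2+|A|^2$, where $A$ is zero or is as in Proposition \ref{p:picard}. Both $U$ and $A$ satisfy \eqref{ext}. Splitting the integral at $|y|=2c_1\la s\ra$, we find
\begin{equation}\label{weights}
\int|y|^j|E(s)|\,dy\lesssim\la s\ra^j\|E(s)\|_{L^1}+\la s\ra^{j-b},\qquad 0\le j\le b.
\end{equation}
Let $\gamma\in(1,\gamma_n)$, $\gamma\ne2$. If $\gamma<2$ we take $b=2$. If $\gamma>2$ then $n>2$, and we take any $b\in(\gamma,3)$. In both cases \eqref{weights} shows that $E$ is a source of order $\gamma$ as soon as $\|E(s)\|_{L^1}\lesssim\la s\ra^{-\gamma}$.

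\emph{First step.} For $1<\gamma<\frac32$, it follows from \eqref{decay} that $\cF(U)$ is a source of order $\gamma$ and that $\|\cF(U)\|_{L^2}\lesssim s^{-9/4+\delta}$. Corollary \ref{c:moment} and \eqref{low} give \eqref{Pgamma}, with the stated $W_1$. Note that $W_1$ is purely imaginary.

\emph{Induction.} Suppose that \eqref{Pgamma} holds with exponent $\beta$, where $0<\beta\le n-1$ and $\beta<3$. Let $V=\sum_{\kappa<\beta}V_\kappa$. This satisfies the hypotheses of Proposition \ref{p:picard}; define $A$ as there. By \eqref{data} we have $U-A=\cO(\beta)$. Put
\begin{equation}\label{E}
E=\cF(U)-Q(A,A).
\end{equation}
For $s\ge1$ we have $|E|\lesssim|U-A|(|U|+|A|)+|U|^3$, and so
\[ \|E\|_{L^1}\lesssim s^{-\frac{3+\beta}2+\delta}+s^{-3+\delta},\qquad\|E\|_{L^2}\lesssim s^{-\frac94-\frac\beta2+\delta}+s^{-\frac{15}4+\delta}. \]
Let $1<\gamma<(3+\beta)/2$, $\gamma\ne2$. Then $E$ is a source of order $\gamma$, and $\|E\|_{L^2}\lesssim s^{-(3+\gamma)/2}$. Apply Corollary \ref{c:moment} to $E$ and Proposition \ref{p:picard} to $Q(A,A)$. By \eqref{low}, we obtain \eqref{Pgamma} with exponent $\gamma$. By Lemma \ref{l:unique}, the profiles found at different steps agree.

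Let $\gamma^*\in[\frac32,3]$ be the supremum of the exponents below $3$ for which \eqref{Pgamma} holds. We have shown that $\gamma^*\ge\frac12\big(3+\min(\gamma^*,n-1)\big)$, and this forces $\gamma^*\ge\gamma_n$.

The source $E$ contributes only a polynomial of degree at most two, so each $W_\kappa$ with $\kappa\ne1,2$ comes from Proposition \ref{p:picard}. The statement about $W_2$ follows by taking $\beta$ slightly larger than $1$, so that $V=V_0+V_1$.
\end{proof}

\subsection{Approximation of the modified system in all $L^p$}

\begin{proof}[Proof of Theorem \ref{t:main}(a)]
If $\gamma=2$ we replace it by a slightly larger number. If $\gamma=\frac32$, let $A=0$. Otherwise choose $\beta<3$ with $2\gamma-3<\beta\le n-1$, and let $A$ be as in the induction step above. In both cases $E$ in \eqref{E} is a source of order $\gamma$ with $\|E\|_{L^1}\lesssim\la s\ra^{-\gamma}$. For $\gamma=\frac32$ this uses \eqref{decay} with $\delta=0$. Let $\mathsf M_{\alpha'}$ be the moments of $E$, and define
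\begin{equation}\label{uapp}
u_{app}(t)=u_L(t)+\int_1^t\cG(t-s)*Q(A,A)(s)\,ds+\sum_{|\alpha'|<\gamma-1}(-1)^{|\alpha'|}\,\partial_{t,x}^{\alpha'}\cG(t)\,\mathsf M_{\alpha'}.
\end{equation}
By \eqref{phys}, $u-u_{app}$ equals $\int_0^t\cG(t-s)*E(s)\,ds$ minus the last sum in \eqref{uapp}.

For $s<t/2$, apply Lemma \ref{l:moment} to $\phi(s,y)=t^{|\alpha|/2}\partial_x^\alpha\cG(t-s,\cdot-y)$ in the norm $[\,\cdot\,]_{p,t}$. Its hypothesis holds by Lemma \ref{l:heatwave}(a). This cancels the sum, with an error $O(t^{-(\gamma+|\alpha|)/2})$.

For $s>t/2$, the bounds on the derivatives of $U$ and $A$ give $\|\nabla^NE\|_{L^1}\lesssim t^{-3/2-N/2}$ for every $N$. We combine this with
\[ \|\nabla^jE\|_{L^1}\lesssim\|E\|_{L^1}^{1-j/N}\|\nabla^NE\|_{L^1}^{j/N} \]
and take $N$ large. This yields $\|\nabla^jE\|_{L^1}\lesssim t^{-\gamma-j/2+\delta}$ for every $j$ and $\delta>0$. By Lemma \ref{l:heatwave}(b), applied to $\partial_x^\alpha E$, these times contribute $O(t^{\frac12-\gamma-\frac{|\alpha|}2+\delta}\log t)$. This is smaller than $t^{-(\gamma+|\alpha|)/2}$ for small $\delta$, since $\gamma>1$.

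The bound on $\partial^\alpha_xu$ follows from the case $\gamma=\frac32$ and Lemma \ref{l:heatwave}(a). That lemma also allows us to replace $u_L$ by $u_H$ when $\gamma\le n-1$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem \ref{t:main}(c)]
For $j\ge1$ the number $\kappa_j$ is not an integer, so $V_{\kappa_j}=W_{\kappa_j}$. Thus \eqref{rec} is a closed recursion, starting from $V_0$. It shows that $\sP_+^0V_{\kappa_j}$ is a homogeneous polynomial of degree $j+1$ in $(M,X,Y)$, with values in the smooth functions on the sphere. In Appendix \ref{app:explicit} we check that it is nonzero at $(M,0,0)$ when $M\ne0$. Its zero set is therefore a proper algebraic subset of $\R^7$. Let $\mathcal N$ be the union of these sets over $j$. It has measure zero, and so does its intersection with the four-dimensional subspace $X=Y$.

Let $(M,X,Y)\notin\mathcal N$, and let $Z$ be an elementary sum. Choose $j\ge1$ such that $\kappa_j$ is not one of the finitely many exponents of $Z$, and choose $\gamma'\in(\kappa_j,3)$. By Theorem \ref{t:expansion}, \eqref{data} and Lemma \ref{l:unique}(b), $\rho-Z$ is an elementary sum plus $\cO(\gamma')$. By \eqref{Kfacts}, neither $\kappa_j-1$ nor $\kappa_j-2$ is in $\cK$. So the only term with exponent $\kappa_j$ and $\sigma=1$ is the density component of $e^{-\nu r^2}\sP^0_+V_{\kappa_j}$. This is nonzero, because the range of $\sP_+^0$ is spanned by $(1,\theta)$. Lemma \ref{l:unique}(a) now gives $\|\rho-Z\|_{L^2}\ge ct^{-\frac34-\frac{\kappa_j}2}$ for large $t$.

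Finally, \eqref{data}, \eqref{uapp} and Proposition \ref{p:picard} show that $\chi(D)\rho_{app}$ is an elementary sum plus $\cO(3^-)$. Since $(1-\chi(D))\rho=\cO(3)$, the same argument bounds $\|\chi(D)(\rho-\rho_{app})\|_{L^2}$ from below, and hence also $\|\rho-\rho_{app}\|_{L^2}$.
\end{proof}

\appendix

\section{Proof of the interaction formula in Lemma \ref{l:inter}}\label{app:inter}

Decompose the two inputs and the output by the projections, and integrate in time. The Fourier transform of $\cD[Q(SV,SV)]$ becomes a finite sum of terms $(2\pi)^{-3}\chi\sP_\sigma\cB I$, where
\[ I(t,\xi)=\int\frac{e^{\lambda t}-e^{\Lambda t}}{D}\,Q\big(f_1(\tfrac\xi2+\zeta),f_2(\tfrac\xi2-\zeta)\big)\,d\zeta,\qquad f_1=\chi\sP_{\sigma_1}V_{\kappa'},\quad f_2=\chi\sP_{\sigma_2}V_{\kappa''}, \]
\[ r_1=|\tfrac\xi2+\zeta|,\quad r_2=|\tfrac\xi2-\zeta|,\qquad\lambda=\lambda_\sigma(r),\quad\Lambda=\lambda_{\sigma_1}(r_1)+\lambda_{\sigma_2}(r_2),\quad D=\lambda-\Lambda. \]
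Put $d=\kappa'+\kappa''$. Since $|\cB|\lesssim r$, a part of $I$ contributes $\cO(3^-)$ if $r$ times it is bounded by
\[ C\big(t^{-3/2}\log t+r^3\log t+r^3\log^2r\big)e^{-cr^2t}. \]
We call such a part \emph{negligible}.

\subsection{The purely diffusive term}

Suppose that $\sigma=\sigma_1=\sigma_2=0$ and $d=0$. This term is $\sP_0\cD[(-v_\chi\otimes v_\chi,0)]$, where $v_\chi=\chi(D)v$. The difference $v_\chi\otimes v_\chi-1_{s\ge1}v\otimes v$ is bounded in $L^1(2)\cap L^2$, and decays exponentially there. By Corollary \ref{c:moment} it contributes profiles of degrees $1$ and $2$, and an error $\cO(3^-)$. By \eqref{Thetaeq}, the term with $1_{s\ge1}v\otimes v$ equals $\Theta$ plus the evolution of a profile of degree $1$, up to $\cO(3)$.

From now on we assume that $d\ge1$ whenever $\sigma=\sigma_1=\sigma_2=0$.

\subsection{Coordinates}

We use prolate spheroidal coordinates with foci $\pm\xi/2$. For $\ell>r/2$ and $\Omega\in S^2$, put
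\[ q=\frac r\ell,\qquad\mu=\theta\cdot\Omega,\qquad\zeta=\ell\,\Omega_q,\qquad\Omega_q=\mu\theta+\sqrt{1-q^2/4}\,(\Omega-\mu\theta). \]
Then
\[ r_1=\ell+\tfrac12r\mu,\qquad r_2=\ell-\tfrac12r\mu,\qquad d\zeta=r_1r_2\,d\ell\,d\Omega=r^{-1}r_1r_2\,dr_1\,dr_2\,d\varphi, \]
where $\varphi$ is the angle around $\theta$. Note that $\re\Lambda\le-c\ell^2\le-cr^2/4$. For small $\ell$ and $q$, the denominator takes one of three forms.
\begin{enumerate}
\item[(i)] If $\sigma_1+\sigma_2\ne0$, then $D/\ell$ is a smooth nonvanishing function of $(\ell,q,\mu)$.
\item[(ii)] If $\sigma=\sigma_1=\sigma_2=0$, then $D/\ell^2=\epsilon(2-q^2+\frac12q^2\mu^2)$ is smooth and nonvanishing.
\item[(iii)] In the remaining case $\sigma_2=-\sigma_1$, and with $\Upsilon=\sigma_1\mu-\sigma$ we have
\[ D=D_0+\ell^2h(\ell,q,\mu),\qquad D_0=ir\Upsilon+2\nu_{\sigma_1}\ell^2. \]
Here $h$ is smooth and $h=O(q^2+\ell q)$, because $g(r)=r+O(r^3)$ and $r_1-r_2=r\mu$.
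\end{enumerate}
Fix $C_0\ge4$ so large that the following hold for $0\le\ell,q\le1/C_0$: the statements (i)--(iii), the bound $|h|\le\nu_{\sigma_1}$, and the bound $g'\ge\frac12$ at $r$, $r_1$ and $r_2$. Set $r_0=C_0^{-2}$.

In case (iii) we then have $|D|\simeq|D_0|\simeq r|\Upsilon|+\ell^2$. Either $\Upsilon=\pm1$, or $\Upsilon$ is an affine function of $\mu$ with slope $\pm1$. Therefore
\begin{equation}\label{angular}
\int_{S^2}\frac{d\Omega}{|D_0|}\lesssim\frac1r\log\Big(2+\frac r{\ell^2}\Big).
\end{equation}

\subsection{Negligible parts}

Consider first the region $\ell\le C_0r$. It has volume $O(r^3)$, and the integrand is $O(r^de^{-cr^2t}\min(t,|D|^{-1}))$. We have $\im D=-\sigma g(r)+\sigma_1g(r_1)+\sigma_2g(r_2)$. If $\sigma_1\ne0$, integrating first in $r_1$ bounds this part of $I$ by $Cr^2e^{-cr^2t}\log t$. The case $\sigma_2\ne0$ is the same. If $\sigma_1=\sigma_2=0\ne\sigma$, then $|D|\gtrsim r$, which gives the same bound. In case (ii), $d\ge1$ and the bound is $Ctr^4e^{-cr^2t}$. All these are negligible.

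In the region $\ell\ge C_0r$, the integrand times the Jacobian is $(e^{\lambda t}-e^{\Lambda t})\ell^{2+d}\sa/D$. The amplitude $\sa(\ell,q,\Omega,\theta)$ is smooth up to $\ell=0$ and $q=0$, and vanishes for $\ell\ge r_0$. In cases (i) and (ii), the part containing $e^{\Lambda t}$ is bounded by
\[ C\int_{C_0r}^\infty\ell e^{-c\ell^2t}d\ell\lesssim t^{-1}e^{-cr^2t}. \]
In case (iii), by \eqref{angular} and $r\le\ell$, it is bounded by
\[ \frac Cr\int_{C_0r}^\infty\ell^2\log(2+\ell^{-1})e^{-c\ell^2t}d\ell\lesssim r^{-1}t^{-3/2}(\log t)\,e^{-c'r^2t}. \]
These too are negligible. What is left of $I$ is $e^{\lambda t}J(\xi)$, where
\[ J(\xi)=\int_{C_0r}^\infty\int_{S^2}\ell^{2+d}\,\frac{\sa}{D}\,d\Omega\,d\ell. \]

\subsection{Expansion of $J$}

We expand $J$ up to an error $O(r^2\log^2r)$, which is negligible. All the coefficients will be smooth in $\theta$. Indeed, locally we may write $\Omega=R_\theta\Omega'$, where the rotation $R_\theta$ depends smoothly on $\theta$ and takes $(0,0,1)$ to $\theta$. Then $D$ and $D_0$ no longer depend on $\theta$, and $\theta$-derivatives fall only on $\sa$. We suppress $\theta$ from the notation.

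In cases (i) and (ii), $J=\int_{C_0r}^\infty\ell^{d'}\Psi(\ell,r/\ell)\,d\ell$, where $d'\ge1$ and $\Psi$ is smooth and compactly supported in $\ell$. Expand $\Psi$ to first order in its second argument, and extend the two resulting integrals to $\ell=0$. This gives $J=J_0+J_1r+O(r^2|\log r|)$.

In case (iii) we split the integral at $\ell=\sqrt r$, which is at least $C_0r$.

\emph{The range $C_0r\le\ell\le\sqrt r$.} Here $\ell\le q$ and $|\ell^2h/D_0|\lesssim q^2$. Let $\sa_2$ and $h_2$ be the Taylor polynomials of $\sa$ and $h$ of degree two in $(\ell,q)$. Then
\[ \frac\sa D=\frac{\sa_2}{D_0}-\frac{\ell^2\,\sa(0,0)\,h_2}{D_0^2}+O\Big(\frac{q^3}{|D_0|}\Big). \]
By \eqref{angular}, the error contributes $O(r^2\log^2r)$. The main terms contain $q$ at most quadratically. So, again by \eqref{angular}, extending their integrals to $\ell=0$ costs $O(r^2|\log r|)$. After this extension we substitute $\ell=\sqrt r\,l$. A term containing a monomial of degree $k$ in $(\ell,q)$ becomes a constant multiple of $r^{(d+k+1)/2}$.

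\emph{The range $\ell\ge\sqrt r$.} Put $z=r/\ell^2\in(0,1]$, so that $q=\ell z$. The integral is $\int_{\sqrt r}^\infty\ell^d\Psi(\ell,r/\ell^2)\,d\ell$, where
\[ \Psi(\ell,z)=\int_{S^2}\frac{\sa(\ell,\ell z,\Omega)}{iz\Upsilon+2\nu_{\sigma_1}+h(\ell,\ell z,\mu)}\,d\Omega \]
is smooth on $[0,\infty)\times[0,1]$ and compactly supported in $\ell$. Write $\Psi=\Psi_0(\ell)+z\Psi_1(\ell)+z^2\Psi_2(\ell,z)$. The integral becomes
\[ \int_{\sqrt r}^\infty\ell^d\Psi_0\,d\ell+r\int_{\sqrt r}^\infty\ell^{d-2}\Psi_1\,d\ell+r^2\int_{\sqrt r}^\infty\ell^{d-4}\Psi_2(\ell,r/\ell^2)\,d\ell. \]
Expand each $\Psi_i$ at $\ell=0$, keeping the powers $\ell^k$ with $d+k<3$.

The first integral is a constant, plus multiples of $r^{(d+k+1)/2}$, plus $O(r^2)$. The second term is a multiple of $r$, plus multiples of $r^{(d+k+1)/2}$, plus $O(r^2)$; but if $d+k=1$ there is also the term $-\frac12\Psi_1^{(k)}(0)\,r\log r$. In the third integral, the Taylor terms are integrable at infinity and give multiples of $r^{(d+k+1)/2}$ by scaling. The Taylor remainder is $O(\ell^{3-d})$ for $\ell\le1$ and gives a convergent integral over $\ell\ge1$, so it contributes $O(r^2|\log r|)$.

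Altogether,
\begin{equation}\label{J}
J=J_0+J_1r+\sum_{k\ge0,\ d+k<3}J_{d,k}\,r^{\frac{d+k+1}2}+J'\,r\log r+O(r^2\log^2r).
\end{equation}
For $d+k\ne1$, the coefficient $J_{d,k}$ is an explicit integral of the Taylor coefficients of $\sa$ and $h$ at $\ell=q=0$.

\subsection{Cancellation of the logarithm}

Fix $\sigma$ and $\sigma_1$. By \eqref{proj}, we have $f_2(-\zeta)=\overline{\chi\sP_{\sigma_1}V_{\kappa''}(\zeta)}$. Put $f^0=\sP^0_{\sigma_1}V_0$, which is real. A logarithm can occur only for $(d,k)=(1,0)$ or $(d,k)=(0,1)$.

In the first case, $\Psi_1(0)$ is linear in $\sa(0,0,\Omega)$. Write $\sP^0_{\sigma_1}V_1=if^1$, with $f^1$ real. The pairs $(\kappa',\kappa'')=(0,1)$ and $(1,0)$ give $\sa(0,0)=Q(f^0,-if^1)$ and $\sa(0,0)=Q(if^1,f^0)$. These cancel, because $Q$ is symmetric.

In the second case, since $h(\ell,\ell z,\mu)=O(\ell^2)$,
\[ \partial_\ell\Psi(0,z)=\int_{S^2}\frac{\partial_\ell\sa(0,0,\Omega)+z\,\partial_q\sa(0,0,\Omega)}{iz\Upsilon+2\nu_{\sigma_1}}\,d\Omega. \]
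We have $\sa(\ell,0)=Q(f,\bar f)$, where $f=\chi\sP_{\sigma_1}V_0(\ell\Omega)=f^0+i\ell f'+O(\ell^2)$ and $f'$ is real by \eqref{proj}. Hence $\partial_\ell\sa(0,0)=0$. Also
\[ \sa(0,q)=\big(1-\tfrac14q^2\mu^2\big)\,Q\big(f^0(\Omega_q+\tfrac q2\theta),f^0(\Omega_q-\tfrac q2\theta)\big) \]
is even in $q$, so $\partial_q\sa(0,0)=0$. Thus the sum of all the logarithmic terms vanishes.

\subsection{Conclusion}

Multiply \eqref{J} by $\sP_\sigma\cB=r\sP^0_\sigma\cB_1(\theta)+O(r^2)$, expanded in powers of $r$. We obtain profiles of degrees $1$, $2$ and $(3+d+k)/2$, and these degrees increased by positive integers. By \eqref{Kfacts}, those below $3$ lie in $\cK\setminus\{0\}$, and the others contribute $\cO(3)$. This proves \eqref{picard} for $S(t)V$. It also shows that, for $\kappa\ne1,2$, the profile $W_\kappa$ involves only inputs with $d\le2\kappa-3$.

By \eqref{Kfacts} again, the degree $\gamma=\kappa_{j+1}$ arises only from $k=0$, $\{\kappa',\kappa''\}=\{0,\kappa_j\}$, and the leading term of $\sP_\sigma\cB$. In this case $d=2\gamma-3\ne1$. The sum of the amplitudes $\sa(0,0,\Omega)$ over these pairs is $\iota_jQ(f^0,\re\sP^0_{\sigma_1}V_{\kappa_j})$. The two ranges of $\ell$ together give $J_{d,0}$ as the integral over $\Omega$ of $\sa(0,0,\Omega)$ times
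\[ \int_0^\infty\frac{l^{2\gamma-1}}{i\Upsilon+2\nu_{\sigma_1}l^2}\,dl=\frac{\pi\,(i\Upsilon)^{\gamma-1}}{2(2\nu_{\sigma_1})^\gamma\sin\pi\gamma}. \]
This identity holds for $0<\gamma<1$ and $\Upsilon\ne0$. For our values of $\gamma$ its left side is understood by analytic continuation. That is what the expansion above produces: on $l>1$ we subtracted the first two terms of the expansion in $z=l^{-2}$, and added back the analytic continuations $-1/(d+1)$ and $-1/(d-1)$ of $\int_1^\infty l^d\,dl$ and $\int_1^\infty l^{d-2}\,dl$. Multiplying by $(2\pi)^{-3}r^\gamma\sP^0_\sigma\cB_1(\theta)$ and summing gives \eqref{rec}, in which the term $\sigma=\sigma_1=0$ is zero. \qed

\section{Explicit calculation of the profiles}\label{app:explicit}

Let $V_0=(M,0)$ with $M\ne0$, and put $e_\pm(\theta)=(1,\pm\theta)/\sqrt2$, so that $\sP^0_\pm=e_\pm\otimes e_\pm$. We show by induction that
\[ V_{\kappa_j}=r^{\kappa_j}\big(z_je_++\bar z_je_-\big),\qquad z_j\in\mathbb C,\quad\re z_j\ne0. \]
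This holds for $j=0$, with $z_0=M/\sqrt2$.

In \eqref{rec} the term $\sigma_1=0$ vanishes. The terms $\sigma_1=\pm1$ are equal, by the substitution $\Omega\mapsto-\Omega$. For $\sigma_1=1$, the first component of $Q$ is
\[ -\frac{M\re z_j}{2\sqrt2}\,(\Omega\otimes\Omega+\varpi I). \]
The average of $(\Omega\otimes\Omega+\varpi I)\theta$ over rotations about $\theta$ is $(\mu^2+\varpi)\theta$. Hence the term $\sigma=0$ vanishes, and the coefficients of $e_+$ and $e_-$ are complex conjugates. We have $e_+\cdot(0,i\theta)=i/\sqrt2$ and $-i\,(i(\mu-1))^{\gamma-1}=e^{-i\pi\gamma/2}(1-\mu)^{\gamma-1}$. With $\gamma=\kappa_{j+1}$, this gives
\[ z_{j+1}=\frac{\iota_jM\,e^{-i\pi\gamma/2}}{16\pi(2\nu)^\gamma\sin\pi\gamma}\,\re z_j\int_{-1}^1(\mu^2+\varpi)(1-\mu)^{\gamma-1}d\mu. \]
The integral is positive when $\varpi\ge0$, and $\cos(\pi\gamma/2)\ne0$ for $1<\gamma<3$. So $\re z_{j+1}\ne0$, which completes the induction.

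\end{document}
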